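\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\widetilde{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Universality of simultaneous zeros]{Universality of simultaneous zeros of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the common zeros of $k$ independent random sections of high powers of a positive line bundle over an arbitrary projective manifold of dimension $m$. The coefficients are i.i.d.\ with any non-degenerate law, and atoms are allowed. For each $1\le k\le m$ we find the exact condition on the law under which the normalized zero currents converge, in every orthonormal basis, to the $k$-th power of the equilibrium current. For almost sure convergence it is the finiteness of the logarithmic moment of order $m+1$, or of order $m$ if the same coefficients are used in all degrees. We also determine the condition for convergence in probability and prove a deviation estimate of optimal order. In particular, the solutions of random Bernoulli systems of orthogonal polynomials equidistribute almost surely.
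\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: for which laws of the coefficients do the common zeros of several random holomorphic sections follow the equilibrium distribution? For Gaussian and related ensembles, equidistribution is due to Shiffman and Zelditch \cite{SZ}, Dinh and Sibony \cite{DS}, Bloom and Shiffman \cite{BS} and Shiffman \cite{Sh}. Following work of Bloom and Levenberg \cite{BL}, Bayraktar \cite[Theorem 1.1]{Bay} treated i.i.d.\ coefficients $\xi$ which have a bounded density and satisfy $\prob\{\log|\xi|>t\}=O(t^{-\rho})$ for some $\rho>m+1$, where $m$ is the dimension of the manifold. For regular weighted compact sets he proved that the expected zero currents converge in every codimension, and that the convergence is almost sure if the manifold is homogeneous. We remove the density, the homogeneity and the regularity from this theorem, and we replace the tail condition by a necessary and sufficient one (Theorem \ref{main}).

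For polynomials of one variable, sharp conditions were found by Ibragimov and Zaporozhets \cite{IZ}, Bloom and Dauvergne \cite{BD} and Dauvergne \cite{Dau}. In several variables, much is known for a \emph{single} section. Bloom, Dauvergne and Levenberg \cite{BDL}, improving on \cite{BD,BBL}, proved convergence in probability for weighted orthogonal polynomials on locally regular sets, for every non-degenerate law with $\prob\{\log|\xi|>t\}=o(t^{-m})$. Almost sure convergence under the condition $\E(\log^+|\xi|)^m<\infty$ was obtained for certain torus invariant ensembles when $m\ge3$ \cite{Bay2,BB1}. Recently, Bayraktar and Bojnik \cite{BB2} proved almost sure convergence on big line bundles for centered laws with $\E|\xi|^{2+2/m}<\infty$, assuming that the equilibrium measure is carried by the interior of its support.

Much less is known for \emph{systems} of sections. The variance method has been extended to general K\"ahler manifolds \cite{BG,Gun}. Like the codimension one results of \cite{BCM}, it requires the logarithm of every non-zero linear form in the coefficients to be integrable, and this excludes atoms. To our knowledge, the only result for systems with a discrete law is that of Bayraktar and \c{C}elik \cite{BC}. It gives convergence in probability for $m$ polynomials with $\pm1$ coefficients in the monomial basis, and it relies on an arithmetic theorem for polynomials with integer coefficients \cite{DGS}.

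\subsection{The setting}\label{set}
Let $X$ be a connected projective manifold of dimension $m\ge1$, and let $L\to X$ be a holomorphic line bundle with a smooth metric $h$ of positive curvature $\omega$. We write $\|s(x)\|$ for the pointwise norm of $s\in H^0(X,L^{\otimes n})$, and we put $dd^c=\frac i\pi\partial\bar\partial$. Fix a non-pluripolar compact set $K\subset X$ and a continuous function $q:K\to\R$. Let $V^*_{K,q}$ be the usc regularization of
$$V_{K,q}:=\sup\{\varphi\in PSH(X,\omega):\varphi\le q\text{ on }K\},$$
and let $T_{K,q}:=\omega+dd^cV_{K,q}^*$. We do not assume that $V_{K,q}$ is continuous. Since $V^*_{K,q}$ is bounded, the Bedford--Taylor powers $T_{K,q}^k$ are defined.

Let $\tau$ be a finite positive measure on $K$ with the Bernstein--Markov property, that is,
\begin{equation}\label{BM}
\max_K\|s\|e^{-nq}\le M_n\|s\|_{L^2},\qquad \|s\|_{L^2}^2:=\int_K\|s\|^2e^{-2nq}\,d\tau
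\end{equation}
for all $s\in H^0(X,L^{\otimes n})$, where $M_n^{1/n}\to1$. For each $n$ choose an orthonormal basis $\{S^n_j\}_{j=1}^{d_n}$ for this norm. Recall that $d_n\sim n^m\int_X\omega^m/m!$.

Throughout, $\xi$ is a complex random variable which is \emph{non-degenerate}, i.e.\ not almost surely constant. Equivalently, its concentration function
$$\Q(r):=\sup_{z\in\C}\prob\{|\xi-z|\le r\}$$
satisfies $\Q(r_0)<1$ for some $r_0>0$. For $1\le k\le m$ we consider the system
$$\bs_n^k=(s_n^1,\dots,s_n^k),\qquad s_n^i=\sum_{j=1}^{d_n}a^{(n)}_{ij}S^n_j,$$
where for each $n$ the $a_{ij}^{(n)}$ are independent copies of $\xi$. We call $\bs_n^k$ \emph{proper} if its zero set has pure codimension $k$. In that case we set $\Z_{\bs^k_n}:=n^{-k}[Z_{\bs^k_n}]$, where $[Z_{\bs^k_n}]$ is the current of integration over the zero set, counted with multiplicities. Otherwise we set $\Z_{\bs^k_n}:=0$. On positive currents of bounded mass, the weak topology is induced by
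$$\dist(R,R'):=\sup_{\|\Phi\|_{\mathscr C^2}\le1}|\la R-R',\Phi\ra|,$$
and convergence in probability refers to this distance.

\begin{thm}\label{main}
Let $X,L,K,q,\tau,\xi$ be as above and fix $1\le k\le m$.
\begin{enumerate}
\item $\Z_{\bs_n^k}\to T_{K,q}^k$ in probability for every choice of orthonormal bases if and only if
\begin{equation}\label{c1}
\prob\{\log|\xi|>t\}=o(t^{-m})\quad\text{as }t\to\infty.
\end{equation}
In this case also $\E[\Z_{\bs^k_n}]\to T^k_{K,q}$.
\item Suppose that coefficients of different degrees $n$ are independent. Then $\Z_{\bs_n^k}\to T_{K,q}^k$ almost surely for every choice of orthonormal bases if and only if
\begin{equation}\label{c2}
\E(\log^+|\xi|)^{m+1}<\infty.
\end{equation}
This condition is sufficient whatever the dependence between different degrees.
\item Suppose that $a^{(n)}_{ij}=a_{ij}$ does not depend on $n$. Then $\Z_{\bs_n^k}\to T_{K,q}^k$ almost surely for every choice of orthonormal bases if and only if
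\begin{equation}\label{c3}
\E(\log^+|\xi|)^{m}<\infty.
\end{equation}
\end{enumerate}
\end{thm}

The setting of \cite{Bay} is that of part (2), and the tail hypothesis made there implies \eqref{c2}. The words ``for every choice of orthonormal bases'' cannot be replaced by ``for a given choice'': for Haar-almost every choice, convergence holds with no tail condition at all (Proposition \ref{haar}). On the other hand, the three conditions are necessary for each individual sequence of bases in a class which contains the Kac and elliptic ensembles (Proposition \ref{nec}). We do not decide whether they are necessary for the Gram--Schmidt basis of a general measure when $m\ge2$.

Sufficiency comes from the following estimate, which involves no moment assumption. Let $\mathcal E_n^k(\epsilon)$ be the event that $\bs^k_n$ is not proper or $\dist(\Z_{\bs_n^k},T_{K,q}^k)>\epsilon$.

\begin{thm}\label{dev}
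For every $1\le k\le m$ and $\epsilon>0$ there are $c>0$ and $n_0$, independent of the orthonormal bases, such that for $n\ge n_0$
\begin{equation}\label{deveq}
\prob\Big(\mathcal E^k_n(\epsilon)\cap\big\{\max_{i,j}|a^{(n)}_{ij}|\le e^{cn}\big\}\Big)\le \Q(e^{-cn})^{c\,n^{m-k+1}}.
\end{equation}
\end{thm}

For bounded $\xi$ this gives $\prob(\mathcal E_n^k(\epsilon))\le \exp(-c'n^{m-k+1})$, and the power of $n$ is optimal for each $k$ (Example \ref{sharp}). For real or complex Gaussians it gives $\exp(-c'n^{m-k+2})$. When $k=1$, this is the order found by Shiffman, Zelditch and Zrebiec \cite{SZZ} for smooth metrics. We do not claim that the Gaussian bound is optimal for $k\ge2$.

As in \cite{Sh,Bay}, we argue by induction on $k$ and restrict the last section to the zero set of the others. The difficulty is that $\log\|s_n(x)\|$ may have expectation $-\infty$, while convergence of potentials in $L^1(X)$ does not control wedge products. We therefore prove a lower bound for $\int_Y\log\|s_n\|\,\omega^{\dim Y}$ which is uniform over \emph{all} subvarieties $Y$ of positive dimension and of degree $O(n^m)$ (Proposition \ref{key}). To do so we view $Y$ as a branched covering of $\C^p$. If the integral is too negative, then $s_n$ is small on many tiny pieces of the sheets. On these pieces we place at least $cn^p$ points at which interpolation is well conditioned, and it is exponentially unlikely that $s_n$ is small at all of them. The points come in few clusters, so that a union bound over the pieces is affordable. The small ball inequality that we use is a version of Odlyzko's lemma \cite{Od}; see also \cite{RV}. In one variable, small ball estimates at several points were combined with Cartan's lemma by Dauvergne \cite{Dau}. As in \cite{IZ,Dau}, the proof of necessity looks for one coefficient which dominates all the others.

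\subsection{Multivariate orthogonal polynomial ensembles}
Take $X=\p^m$ and $L=\mathcal O(1)$ with the Fubini--Study metric. Let $K\subset\C^m$ be a non-pluripolar compact set, let $\phi$ be a continuous function on $K$, and put $q=\phi-\frac12\log(1+|z|^2)$. Sections of $L^{\otimes n}$ are then polynomials of degree at most $n$, normed in $L^2(e^{-2n\phi}\tau)$. On $\C^m$ we have $T_{K,q}=dd^cV^*_\phi$, where $V_\phi$ is the upper envelope of the psh functions of logarithmic growth which are at most $\phi$ on $K$. Theorem \ref{main} thus contains the following statement.

\begin{thm}\label{poly}
Let $\tau$ be a Bernstein--Markov measure for $(K,\phi)$ and let $1\le k\le m$. Let $f_n^1,\dots,f_n^k$ be independent random polynomials whose coefficients in an orthonormal basis of the polynomials of degree at most $n$ are independent copies of $\xi$. Then
$$\Z_{f^1_n,\dots,f_n^k}\to(dd^cV^*_\phi)^k\quad\text{on }\C^m$$
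in probability under \eqref{c1}, and almost surely under \eqref{c2}. If the coefficients do not depend on $n$, then \eqref{c3} suffices for almost sure convergence.
\end{thm}

\subsection{Examples}
\begin{example}[Kac ensemble]\label{kac}
Let $K$ be the unit torus, $\phi=0$ and $\tau$ the Haar measure, so that $f_n^i=\sum_{|J|\le n}a_{iJ}z^J$. The common zeros of $f_n^1,\dots,f_n^m$ equidistribute on the torus almost surely if and only if $\E(\log^+|\xi|)^m<\infty$ (for necessity see \S\ref{bal}). For $m=1$ this is the theorem of \cite{IZ}. For $\xi=\pm1$ it strengthens the convergence in probability of \cite{BC} to almost sure convergence.
\end{example}

\begin{example}[Elliptic polynomials]\label{ell}
Let $K=X=\p^m$, $q=0$ and $\tau=\omega_{FS}^m$. Up to a common factor, the polynomials $\binom nJ^{1/2}z^J$ form an orthonormal basis. For this basis and each $k$, conditions \eqref{c1}, \eqref{c2} and \eqref{c3} are necessary and sufficient for the corresponding modes of convergence to $\omega_{FS}^k$ (see again \S\ref{bal}).
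\end{example}

\begin{example}[Optimality of Theorem \ref{dev}]\label{sharp}
Let $X,L,K,q,\tau$ be arbitrary and let $\xi$ be uniform on $\{0,1\}$. Fix a subvariety $W\subset X$ of dimension $m-k+1$. The sections vanishing on $W$ form a subspace of codimension $O(n^{m-k+1})$. Take an orthonormal basis which contains a basis of this subspace. With probability at least $\exp(-Cn^{m-k+1})$ all $k$ sections vanish on $W$, and then $\bs_n^k$ is not proper.
\end{example}

\section{Preliminaries}

We denote Lebesgue measure on $\C^p$ by $\lambda$, and we write $u^-=\max(-u,0)$ and $\log^-t=(\log t)^-$. Psh functions are allowed to be identically $-\infty$.

\subsection{Global extremal function}
We use the following facts from \cite{BT,GZ}. The function $V^*_{K,q}$ is bounded and $\omega$-psh, the set $\{V_{K,q}<V^*_{K,q}\}$ is pluripolar, and the measures $T_{K,q}^j\wedge\omega^{m-j}$ do not charge pluripolar sets. By \eqref{BM} and the definition of $V_{K,q}$,
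\begin{equation}\label{upper}
\|s(x)\|\le M_n\|s\|_{L^2}\,e^{nV^*_{K,q}(x)},\qquad x\in X,\ s\in H^0(X,L^{\otimes n}).
\end{equation}
Let $\mathcal F$ be the set of smooth functions $\psi$ on $X$ such that $\omega+dd^c\psi>0$ and $\psi<q$ on $K$.

\begin{lem}\label{approx}
There is a sequence in $\mathcal F$ which increases pointwise to $V_{K,q}$.
\end{lem}
\begin{proof}
Let $\varphi\le q$ on $K$ be $\omega$-psh and let $\epsilon>0$. By \cite{BK}, $\varphi$ is a decreasing limit of smooth $\omega$-psh functions $\varphi_j$. By compactness, $\varphi_j<q+\epsilon$ on $K$ for some $j$. For small $t>0$ the function $(1-t)\varphi_j-2\epsilon$ belongs to $\mathcal F$ and is at least $\varphi-3\epsilon$. Hence $V_{K,q}=\sup\mathcal F$. As the members of $\mathcal F$ are continuous, a countable subfamily has the same supremum. Taking regularized maxima \cite[I.5.18]{Dem} produces an increasing sequence.
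\end{proof}

\subsection{Peak sections}
For a smooth positively curved metric, the Bergman function $B_n$ associated with the volume form $\omega^m$ has the property that $n^{-m}B_n$ tends uniformly to a positive constant \cite{Tian,Zel}. The reproducing kernel at $x$, scaled to have norm one at $x$, has norm at most $(B_n(y)/B_n(x))^{1/2}$ at $y$. This gives the following lemma.

\begin{lem}\label{peak}
Let $h$ be any smooth positively curved metric on $L$. For all large $n$ and every $x\in X$ there is $t\in H^0(X,L^{\otimes n})$ with $\sup_X\|t\|\le1$ and $\|t(x)\|\ge\frac12$.
\end{lem}

\subsection{Sublevel sets of psh functions}
By \cite[Theorem 4.4.5]{Hor}, there is a constant $C_p$ such that every psh function $w$ on the unit ball of $\C^p$ with $w(0)=0$ and $w<1$ satisfies
\begin{equation}\label{hor}
\int_{B(0,1/2)}e^{-w}\,d\lambda\le C_p.
\end{equation}

\begin{lem}\label{remez}
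Let $0<5r<R$ and $A,\delta>0$. If $v\le A$ is psh on $B(0,R)\subset\C^p$ and $\sup_{B(0,r)}v\ge0$, then
$$\lambda\{z\in B(0,r):v(z)<-\delta\}\le C_p(4r)^{2p}\,(r/R)^{\delta/(4A)}.$$
\end{lem}
\begin{proof}
The function $M(t)=\max_{|z|\le t}v$ is convex in $\log t$, and $0\le M(r)\le M(t)\le A$ for $r\le t<R$. Hence $M(5r)-M(r)\le\kappa:=2A/\log(R/r)$. Choose $|z_0|\le r$ with $v(z_0)=M(r)$ and apply \eqref{hor} to $w(\zeta)=(v(z_0+4r\zeta)-v(z_0))/(2\kappa)$. We have $B(0,r)\subset B(z_0,2r)$, and $w<-\delta/(2\kappa)$ wherever $v<-\delta$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Projections of subvarieties}
Let $Y\subset\p^M$ be an irreducible subvariety of dimension $p\ge1$ and degree $D$, and let $\sigma=(\sigma_0,\dots,\sigma_M)$ be unitary homogeneous coordinates. A \emph{coordinate projection} is specified by an index $i$ and $p$ further indices. After renumbering, it is the map
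$$\pi=(\sigma_1/\sigma_0,\dots,\sigma_p/\sigma_0):Y\cap\{\sigma_0\ne0\}\to\C^p.$$
We regard the source as a subset of $\C^M=\{\sigma_0\ne0\}$, and we attach to $\pi$ the function
$$\theta(y):=\log\frac{|\sigma(y)|}{|\sigma_0(y)|}=\frac12\log(1+|y|^2)\ge0,\qquad y\in\C^M.$$
Sums over fibers are taken with multiplicities. Recall that the sum of a psh function over the fibers of a finite branched covering is psh.

\begin{lem}\label{proj}
There are unitary coordinates in which every coordinate projection $\pi$ is a finite branched covering of degree $D$ with the following properties. The constant $C$ depends only on $M$.
\begin{enumerate}
\item $\sum_{y\in\pi^{-1}(z)}e^{\theta(y)}\le CD$ for all $z\in B(0,8p)$.
\item $\pi$ is unbranched outside an algebraic set $\Sigma\subset\C^p$ such that
$$\lambda\{z\in B(0,8p):\dist(z,\Sigma)\le t\}\le CD^2t^2\quad\text{for }0<t\le1.$$
\end{enumerate}
\end{lem}
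\begin{proof}
Choose the coordinates at random according to Haar measure. Let $\widehat Y\subset\C^{M+1}$ be the cone over $Y$. Almost surely, for each set $I$ of $p+1$ indices, $Y$ misses $\{\sigma_I=0\}$. Then $\sigma_I:\widehat Y\to\C^{p+1}$ is a finite branched covering of degree $D$, and
$$H_I(\zeta):=\sum_{\sigma\in\widehat Y,\ \sigma_I=\zeta}|\sigma|$$
is psh and satisfies $H_I(t\zeta)=|t|H_I(\zeta)$. By unitary invariance, the expectation of $H_I(\zeta)$ is the same for all $I$ and all unit vectors $\zeta$. For $I=\{0,\dots,p\}$ and $\zeta=(1,0,\dots,0)$, the number $H_I(\zeta)$ is the sum of $|\sigma|/|\sigma_0|$ over the $D$ points of $Y\cap\{\sigma_1=\dots=\sigma_p=0\}$. Given $\sigma_1,\dots,\sigma_p$, the form $\sigma_0$ is a uniformly distributed unit linear form on their common kernel. So each of the $D$ terms has expectation equal to the mean of $|v_0|^{-1}$ over the unit sphere of $\C^{M+1-p}$, which is finite.

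We may therefore fix coordinates in which every $H_I$ has mean at most $CD$ over the unit sphere. By homogeneity and the submean inequality, $H_I(\zeta)\le CD|\zeta|$ everywhere. Since $\sum_{y\in\pi^{-1}(z)}e^{\theta(y)}=H_I(1,z)$, this proves (1).

Let $\ell$ be a linear function on $\C^M$ which takes $D$ distinct values on some fiber. Write $\pi^{-1}(z)=\{y_1,\dots,y_D\}$ and $\Delta(z)=\prod_{i\ne j}(\ell(y_i)-\ell(y_j))$. Then $\Delta$ is a non-zero entire function, and the bound on $H_I$ shows that it is a polynomial of degree at most $D^2$. Outside $\Sigma=\{\Delta=0\}$ the fibers have $D$ distinct points, so $\pi$ is unbranched there. The $(2p-2)$-dimensional volume of $\Sigma\cap B(0,8p+2)$ is at most $CD^2$. By Lelong's inequality, a maximal $t$-separated subset of $\Sigma\cap B(0,8p+1)$ thus has at most $CD^2t^{2-2p}$ points. The closed balls of radius $2t$ around these points cover the set in (2).
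\end{proof}

\subsection{A small ball inequality}
\begin{lem}\label{ball}
Let $\{S_j\}_{j=1}^{d}$ be a basis of $H^0(X,L^{\otimes n})$ and let $s=\sum a_jS_j$, where the $a_j$ are independent copies of $\xi$. Let $x_1,\dots,x_\nu\in X$, and let $t_1,\dots,t_\nu$ be sections with $t_i(x_i)\ne0$ and $t_i(x_{i'})=0$ for $i'\neq i$. Assume that all coefficients of the $t_i$ in the basis have modulus at most $A$. Then for every $\alpha>0$
$$\prob\{\|s(x_i)\|\le\alpha\|t_i(x_i)\|\text{ for all }i\}\le\Q(d^2A\alpha)^\nu.$$
\end{lem}
\begin{proof}
Let $B$ be the $\nu\times d$ matrix with entries $S_j(x_i)/t_i(x_i)$. Let $\Gamma$ be the $d\times\nu$ matrix whose columns are the coefficient vectors of the $t_i$. Then $B\Gamma$ is the identity, so $B$ has rank $\nu\le d$. Choose a set $I$ of $\nu$ columns which maximizes $|\det B_I|$. By Cramer's rule, the entries of $B_I^{-1}B$ have modulus at most $1$. Hence those of $B_I^{-1}=(B_I^{-1}B)\Gamma$ have modulus at most $dA$.

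The event in question is $\{|Ba|_\infty\le\alpha\}$, and on it $|B_I^{-1}Ba|_\infty\le d^2A\alpha$. Now $B_I^{-1}Ba$ is the sum of $(a_j)_{j\in I}$ and a vector which depends only on $(a_j)_{j\notin I}$. Once the latter variables are given, each of the $\nu$ independent variables $a_j$, $j\in I$, must lie in a prescribed disc of radius $d^2A\alpha$.
\end{proof}

\section{Lower bounds along subvarieties}

In this section $h$ is an arbitrary smooth positively curved metric on $L$, with curvature $\omega$. The data $K,q,\tau$ play no role.

\begin{prop}\label{key}
Given $A\ge1$ and $\epsilon>0$, there are $c>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\{S_j\}$ be a basis of $H^0(X,L^{\otimes n})$ such that
\begin{equation}\label{basis}
\max_j|c_j|\le A\sup_X\Big\|\sum_jc_jS_j\Big\|\quad\text{for all }(c_j)\in\C^{d_n},
\end{equation}
and let $s=\sum a_jS_j$, where the $a_j$ are independent copies of $\xi$. Let $Y\subset X$ be an irreducible subvariety of dimension $p\ge1$ with $\int_Y\omega^p\le An^m$. Then
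$$\prob\Big\{\sup_X\|s\|\le e^{An}\ \text{ and }\ \int_Y\log^-\|s\|\,\omega^p>\epsilon n\int_Y\omega^p\Big\}\le\Q(e^{-cn})^{c\,n^p}.$$
\end{prop}

\begin{proof}
Fix $N$ and an embedding $X\subset\p^M$ by sections of $L^{\otimes N}$. The homogeneous coordinates $\sigma_i$ are sections of $L^{\otimes N}$, and we scale them so that $\chi:=\frac12\log\sum\|\sigma_i\|^2\le0$. The smooth function $\chi$ is unaffected by unitary changes of coordinates. Fix $C_1\ge1$ with $\omega\le C_1\omega_{FS}$ on $X$. The degree of $Y$ is $D=N^p\int_Y\omega^p=O(n^m)$.

Let $0<\delta\le\frac12$; we choose it at the end. Constants $C,C_2,C_3$ depend only on $X,L,h,A$ and the embedding, and \emph{not on} $\delta$. The phrase ``for large $n$'' and the symbols $O$ and $o$ may depend also on $\delta$ and on the law of $\xi$, but never on $Y$, on the basis or on $s$.

Take the coordinates of Lemma \ref{proj} and fix a coordinate projection $\pi$, with its function $\theta$. Put
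$$u:=\frac1n\log\|s\|,\qquad f:=u+\delta\theta.$$
Since $dd^c\theta=\omega_{FS}$, the function $u+C_1\theta$ is psh on $X\cap\{\sigma_0\ne0\}$.

\smallskip
\noindent\emph{Step 1: cubes and sheets.} Set
$$g=\lceil n^{1/4}\rceil,\qquad\rho=e^{-g},\qquad l=\lceil\rho^{-3}\rceil,\qquad r=\frac2{gl}.$$
For large $n$ we have $\rho^4\le r\le\rho^3$. Divide $\Omega:=[-1,1)^{2p}\subset\C^p$ into $(gl)^{2p}$ half-open cubes of side $r$. A cube $\square$ with center $z_\square$ is contained in $B(z_\square,pr)$. We call it \emph{regular} if $B(z_\square,\rho)$ does not meet $\Sigma$. By Lemma \ref{proj}(2), the other cubes have total volume at most $CD^2\rho^2=o(1)$.

Over a regular cube there are $D$ \emph{sheets}, that is, holomorphic maps $\gamma:B(z_\square,\rho)\to Y\cap\C^M$ with $\pi\circ\gamma=\mathrm{id}$. We say that a sheet is \emph{low} if $f\circ\gamma\le-2\delta$ on $\square$. Let $\mathcal L$ be the event that at least $\delta^2(gl)^{2p}$ of the cubes are regular and carry a low sheet.

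\smallskip
\noindent\emph{Step 2: the event $\mathcal L$ is unlikely.} We claim that for some $c'>0$ and large $n$
\begin{equation}\label{L}
\prob(\mathcal L)\le\Q(e^{-\delta n/2})^{c'n^p}.
\end{equation}
Say that two cubes are equivalent if they differ by a translation in $\frac2g\mathbb Z^{2p}$. There are $l^{2p}$ classes, each with $g^{2p}$ cubes. The centers of the cubes in a class form a product $G_1\times\dots\times G_p$, where each $G_i\subset\C$ is a $g\times g$ square grid of mesh $2/g$. By a \emph{configuration} we mean a set of at least $\delta^2g^{2p}$ regular cubes from one class, together with one sheet over each of them. On $\mathcal L$ there is a configuration all of whose sheets are low. The number of configurations is at most
\begin{equation}\label{count}
l^{2p}(D+1)^{g^{2p}}=\exp O(n^{p/2}\log n).
\end{equation}

Fix a configuration. Let $\kappa>0$ be a small constant, to be specified below, and set
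$$b=\lfloor\kappa n/g^2\rfloor,\qquad F=\Big\{\frac{jr}{2b}:0\le j<b\Big\},\qquad W_i=G_i+F.$$
For large $n$, each $W_i$ has $g^2b\in[\kappa n/2,\kappa n]$ points, all of modulus at most $\sqrt2$. For each cube of the configuration, lift the $b^p$ points of $z_\square+F^p\subset\square$ to the chosen sheet. This gives points $x_1,\dots,x_\nu\in Y$ with
\begin{equation}\label{nu}
\nu\ge\delta^2(\kappa n/2)^p,
\end{equation}
whose images under $\pi$ are distinct points of $W_1\times\dots\times W_p$.

We first show that for large $n$ and every $w\in W_i$
\begin{equation}\label{lagr}
\prod_{w'\in W_i\setminus\{w\}}|w-w'|\ge6^{-\kappa n}.
\end{equation}
Let $w\in\zeta+F$ with $\zeta\in G_i$. The other points of $\zeta+F$ contribute at least $(r/2b)^b=\exp(-O(n^{3/4}))$. If $w'\in\zeta'+F$ with $\zeta'\ne\zeta$, then $|w-w'|\ge\frac12|\zeta-\zeta'|$. For $t\ge1$, at most $9t^2$ points of $G_i$ lie within distance $2t/g$ of $\zeta$. So the $j$-th nearest neighbor of $\zeta$ is at distance at least $2\sqrt j/(3g)$, and
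$$\prod_{\zeta'\ne\zeta}\frac{|\zeta-\zeta'|}2\ge\prod_{j=1}^{g^2}\frac{\sqrt j}{3g}\ge(3\sqrt e)^{-g^2}\ge5^{-g^2}.$$
Each $\zeta'$ accounts for $b$ points $w'$, and $g^2b\le\kappa n$. This proves \eqref{lagr}.

Now let $x$ be one of $x_1,\dots,x_\nu$, and write $\pi(x)=(w_1,\dots,w_p)$. Define
$$P_x:=\prod_{i=1}^p\ \prod_{w'\in W_i\setminus\{w_i\}}\frac{\sigma_i-w'\sigma_0}2.$$
This is a section of $L^{\otimes n'}$ with $n'\le Np\kappa n$, and it vanishes at the other $\nu-1$ points. Each factor has norm at most $1$ on $X$, and its norm at $x$ is $\frac12|w_i-w'|e^{\chi(x)-\theta(x)}$. Hence, by \eqref{lagr},
$$\sup_X\|P_x\|\le1,\qquad\|P_x(x)\|\ge\exp\big(-C_2\kappa n-p\kappa n\,\theta(x)\big).$$
We fix $\kappa$ so that $C_2\kappa\le\delta/2$, $p\kappa\le\delta$ and $Np\kappa\le1/2$. Multiply $P_x$ by a section of $L^{\otimes(n-n')}$ given by Lemma \ref{peak} at the point $x$. For large $n$ we obtain $t_1,\dots,t_\nu\in H^0(X,L^{\otimes n})$ such that
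$$\sup_X\|t_i\|\le1,\qquad\|t_i(x_i)\|\ge e^{-\delta n-\delta n\theta(x_i)},\qquad t_i(x_{i'})=0\ \text{ for }i'\ne i.$$
By \eqref{basis}, their coefficients have modulus at most $A$. If all sheets of the configuration are low, then
$$\|s(x_i)\|\le e^{-2\delta n-\delta n\theta(x_i)}\le e^{-\delta n}\|t_i(x_i)\|\quad\text{for all }i.$$
By Lemma \ref{ball}, this has probability at most $\Q(e^{-\delta n/2})^\nu$ for large $n$. Since $\Q(e^{-\delta n/2})\le\Q(r_0)<1$ for large $n$, the estimates \eqref{count} and \eqref{nu} yield \eqref{L}.

\smallskip
In the next two steps we assume that $u\le A$ on $X$ and that $\mathcal L$ does not occur.

\smallskip
\noindent\emph{Step 3: most fibers contain no bad point.} Let
$$E:=\{z\in\Omega: f(y)<-5\delta\text{ for some }y\in\pi^{-1}(z)\}.$$
We claim that for large $n$
\begin{equation}\label{E}
\lambda(E)\le2\delta^2\lambda(\Omega).
\end{equation}
Let $\gamma$ be a sheet over a regular cube $\square$ which is not low. By Lemma \ref{proj}(1) we have $|\gamma|\le e^{\theta\circ\gamma}\le CD$. The Schwarz lemma gives $|\gamma-\gamma(z_\square)|\le CD\rho=o(1)$ on $B(z_\square,\rho^2)$. Since $\theta$ is Lipschitz on $\C^M$, the psh function
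$$v:=(u+C_1\theta)\circ\gamma-(C_1-\delta)\,\theta(\gamma(z_\square))+3\delta$$
satisfies, for large $n$,
$$f\circ\gamma+2\delta\le v\le f\circ\gamma+4\delta\quad\text{on }B(z_\square,\rho^2).$$
In particular $v\le C\log n$ on this ball. Also $\sup_{B(z_\square,pr)}v\ge0$, because $\gamma$ is not low. We apply Lemma \ref{remez} with the radii $pr$ and $\rho^2$, whose ratio is at most $p\rho$, and get
$$\lambda\{z\in\square:f(\gamma(z))<-5\delta\}\le\lambda\{z\in\square:v(z)<-\delta\}\le C\exp\Big(-\frac{\delta n^{1/4}}{C\log n}\Big)\lambda(\square).$$
There are only $D=O(n^m)$ sheets over each cube. So the regular cubes without a low sheet contribute $o(1)$ to $\lambda(E)$. The cubes which are not regular contribute $o(1)$ as well, and the remaining ones have total volume less than $\delta^2\lambda(\Omega)$. This proves \eqref{E}.

\smallskip
\noindent\emph{Step 4: integration over the base.} For $z\in\C^p$ put
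$$\Theta(z)=\frac1D\sum_{y\in\pi^{-1}(z)}\theta(y),\qquad U(z)=\frac1D\sum_{y\in\pi^{-1}(z)}u^-(y),\qquad w(z)=\frac1D\sum_{y\in\pi^{-1}(z)}(u+C_1\theta)(y).$$
By Lemma \ref{proj}(1) and Jensen's inequality, $0\le\Theta\le C$ on $B(0,8p)$. Hence the psh function $w$ is at most $C$ on this ball. On $\Omega\setminus E$ we have
$$U\le5\delta+\delta\Theta\le C\delta,\qquad\text{and so}\qquad w\ge-U\ge-C.$$
By \eqref{E} there is a point $z_0\in\Omega\setminus E$. Note that $\Omega\subset B(z_0,3p)$ and $B(z_0,6p)\subset B(0,8p)$. Applying \eqref{hor} to $(w-w(z_0))/C$ on $B(z_0,6p)$, we obtain $\|w\|_{L^2(\Omega)}\le C$. Finally, $u^-\le A-u$ implies $U\le A+C_1\Theta-w$. By the Cauchy--Schwarz inequality and \eqref{E},
\begin{equation}\label{U}
\int_\Omega U\,d\lambda\le C\delta+\lambda(E)^{1/2}\,\|A+C_1\Theta-w\|_{L^2(\Omega)}\le C\delta.
\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.} The sets $Y_i=Y\cap\{|\sigma_i|=\max_j|\sigma_j|\}$ cover $Y$. On $Y_i$ the form $\omega$ is at most $C$ times the Euclidean K\"ahler form in the coordinates $\sigma_j/\sigma_i$. Hence on $Y_i$ we have $\omega^p\le C\sum\pi^*d\lambda$, where the sum is over the coordinate projections of this chart. Each of them maps $Y_i$ into $\overline\Omega$. Suppose that $u\le A$ and that $\mathcal L$ occurs for none of the coordinate projections. Then \eqref{U} gives
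$$\int_Yu^-\,\omega^p\le C\delta D\le C_3\,\delta\int_Y\omega^p.$$
We choose $\delta$ with $C_3\delta\le\epsilon$. The number of coordinate projections is bounded, so the proposition follows from \eqref{L} with any $c<\min(c',\delta/2)$.
\end{proof}

\section{Convergence in bidegree $(k,k)$}

We return to the setting of \S\ref{set}, and we abbreviate $V^*=V^*_{K,q}$ and $T=T_{K,q}$, with $T^0=1$. The induction step rests on a deterministic lemma.

\begin{lem}\label{step}
Let $1\le k\le m$, $p=m-k+1$ and $\epsilon>0$. There are $\psi\in\mathcal F$ and $\delta>0$ with the following property. Let $R$ be a positive closed current cohomologous to $\omega^{k-1}$, and let $u$ be an $\omega$-psh function. If
$$\dist(R,T^{k-1})\le\delta,\qquad u\le V^*+\delta,\qquad\int_X(u-\psi)^-R\wedge\omega^p\le\delta,$$
then $\dist(\omega\wedge R+dd^c(uR),T^k)\le\epsilon$.
\end{lem}
\begin{proof}
Let $\epsilon'>0$. The measure $T^{k-1}\wedge\omega^p$ does not charge $\{V_{K,q}<V^*\}$. So by Lemma \ref{approx} there is $\psi\in\mathcal F$ with
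$$\int_X(V^*-\psi)\,T^{k-1}\wedge\omega^p<\epsilon'.$$
Since $V^*-\psi$ is usc, the same inequality holds with $R$ in place of $T^{k-1}$ if $\delta$ is small. As $\psi\le V^*$, we have $|u-\psi|\le(V^*-\psi)+\delta+(u-\psi)^-$. Therefore
$$\int_X|u-\psi|\,R\wedge\omega^p\le\epsilon'+C\delta.$$
Recall that $T^k=\omega\wedge T^{k-1}+dd^c(V^*T^{k-1})$. For a test form $\Phi$ with $\|\Phi\|_{\mathscr C^2}\le1$ we get
\begin{align*}
\la\omega\wedge R+dd^c(uR)-T^k,\Phi\ra={}&\la R-T^{k-1},(\omega+dd^c\psi)\wedge\Phi\ra\\
&+\la(u-\psi)R,dd^c\Phi\ra-\la(V^*-\psi)T^{k-1},dd^c\Phi\ra.
\end{align*}
The first term on the right is at most $C_\psi\delta$ in modulus. The other two are at most $C(\epsilon'+\delta)$, where $C$ depends only on $(X,\omega)$. It remains to choose first $\epsilon'$, then $\psi$, and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dev}]
We use induction on $k$. For $k=0$ we set $\Z_{\bs^0_n}=[X]=T^0$ and $\mathcal E_n^0(\epsilon)=\emptyset$. Note that \eqref{deveq} remains true when $c$ is decreased.

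Let $k\ge1$ and $p=m-k+1$. Given $\epsilon$, take $\psi$ and $\delta$ from Lemma \ref{step}. Let $c_1$ be the constant for $k-1$ and $\delta$ (any positive number if $k=1$). We condition on $s^1_n,\dots,s_n^{k-1}$ and suppose that $\mathcal E_n^{k-1}(\delta)$ does not occur. Then
$$R:=\Z_{\bs_n^{k-1}}=n^{1-k}\sum_\alpha m_\alpha[Y_\alpha],\qquad\sum_\alpha m_\alpha\int_{Y_\alpha}\omega^p=n^{k-1}\int_X\omega^m,$$
where the $Y_\alpha$ are irreducible of dimension $p\ge1$. The numbers $m_\alpha$ and $\int_{Y_\alpha}\omega^p$ are positive integers. Hence both the number of components and their degrees are $O(n^m)$.

Put $u=\frac1n\log\|s_n^k\|$. If $\max_j|a^{(n)}_{kj}|\le e^{\delta n/2}$ and $n$ is large, then \eqref{upper} gives
\begin{equation}\label{up2}
u\le V^*+\delta.
\end{equation}
We apply Proposition \ref{key} to the metric with norms $\|s\|e^{-n\psi}$. Its curvature $\omega_\psi=\omega+dd^c\psi$ is positive and cohomologous to $\omega$. Condition \eqref{basis} holds because $\psi\le q$ on $K$:
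$$\max_j|c_j|\le\Big\|\sum c_jS^n_j\Big\|_{L^2}\le\tau(K)^{1/2}\sup_X\Big\|\sum c_jS_j^n\Big\|e^{-n\psi}.$$
We take $A$ independent of $n$ and so large that it covers this bound, the degree bound and $\sup_X(V^*-\psi)+\delta$. The section $s_n^k$ is independent of the $Y_\alpha$. So for every $\epsilon'>0$ there is $c_2>0$ such that, outside an event of conditional probability at most $Cn^m\Q(e^{-c_2n})^{c_2n^p}$, the inequality \eqref{up2} implies
$$\int_{Y_\alpha}(u-\psi)^-\,\omega_\psi^p\le\epsilon'\int_{Y_\alpha}\omega^p\quad\text{for all }\alpha.$$
These integrals being finite, $s_n^k$ vanishes identically on no $Y_\alpha$. Thus $\bs_n^k$ is proper, and by the Poincar\'e--Lelong formula
$$\Z_{\bs_n^k}=\omega\wedge R+dd^c(uR).$$
The forms $\omega$ and $\omega_\psi$ are comparable. For small $\epsilon'$, summing over $\alpha$ therefore gives $\int_X(u-\psi)^-R\wedge\omega^p\le\delta$. By Lemma \ref{step}, the event $\mathcal E_n^k(\epsilon)$ does not occur.

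For $0<c<\min(c_1,c_2,\delta/2)$ and large $n$, the left side of \eqref{deveq} is consequently at most
$$\Q(e^{-c_1n})^{c_1n^{p+1}}+Cn^m\Q(e^{-c_2n})^{c_2n^p}\le\Q(e^{-cn})^{cn^p}.$$
In the last inequality we used that $\Q(e^{-cn})\le\Q(r_0)<1$.
\end{proof}

From now on we write
$$\eta=\log^+|\xi|,\qquad H(t)=\prob\{\eta>t\}.$$

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Fix $\epsilon>0$ and let $c$ be as in Theorem \ref{dev}. The right side of \eqref{deveq} is summable in $n$, and
$$\prob\{\max_{i,j}|a_{ij}^{(n)}|>e^{cn}\}\le kd_nH(cn).$$
Under \eqref{c1} this tends to $0$, which gives convergence in probability. The expectations then converge because the masses of the currents are uniformly bounded. Under \eqref{c2} we have $\sum_nn^mH(cn)<\infty$. By the Borel--Cantelli lemma, $\mathcal E_n^k(\epsilon)$ almost surely occurs only finitely often.

Finally, suppose that \eqref{c3} holds and $a_{ij}^{(n)}=a_{ij}$. Then $\sum_jH(tj^{1/m})<\infty$ for all $t>0$. Hence almost surely $\log^+|a_{ij}|=o(j^{1/m})$, and so $\max_{i\le k,\,j\le d_n}|a_{ij}|\le e^{cn}$ for all large $n$. Again \eqref{deveq} and the Borel--Cantelli lemma show that $\mathcal E_n^k(\epsilon)$ almost surely occurs only finitely often. In both cases we conclude by letting $\epsilon\to0$ along a sequence.
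\end{proof}

\section{Necessity of the tail conditions}

\subsection{Balanced bases}\label{bal}
\begin{defn}
Let $\epsilon>0$. A sequence of bases $\{S_j^n\}$ is \emph{$\epsilon$-balanced} if there are an open set $U$ meeting $\supp T^m$, a constant $\beta>0$ and, for all large $n$, sets $J_n$ of at least $\beta d_n$ indices such that
$$\|S_j^n(x)\|\ge e^{-\epsilon n}\max_i\|S^n_i(x)\|\quad\text{for all }x\in U,\ j\in J_n.$$
\end{defn}

The bases of Examples \ref{kac} and \ref{ell} are $\epsilon$-balanced for every $\epsilon$. In both cases we take for $U$ a small neighborhood of $(1,\dots,1)\in\C^m$. In the first case $J_n$ consists of all indices. In the second, by Stirling's formula, we may take the multi-indices $J$ for which $J/n$ is close to $(\frac1{m+1},\dots,\frac1{m+1})$.

\begin{lem}\label{exist}
For any $X,L,K,q,\tau$ and any $\epsilon>0$ there is an $\epsilon$-balanced sequence of orthonormal bases.
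\end{lem}
\begin{proof}
We construct a $5\epsilon$-balanced sequence. Since $T^m$ does not charge pluripolar sets, there is $x_0\in\supp T^m$ with $V_{K,q}(x_0)=V^*(x_0)=:v$. Choose $\psi\in\mathcal F$ with $\psi(x_0)>v-\epsilon$. Apply Lemma \ref{peak} to the metric with norms $\|s\|e^{-n\psi}$. For a large $n_1$ and each $n_1\le\nu<2n_1$, it gives $t_\nu\in H^0(X,L^{\otimes\nu})$ with $\|t_\nu\|\le e^{\nu\psi}$ on $X$ and $\|t_\nu(x_0)\|>e^{\nu(v-2\epsilon)}$. Let $U_1$ be a small coordinate ball centered at $x_0$ on which $V^*<v+\epsilon$ and $\|t_\nu\|>e^{\nu(v-2\epsilon)}$ for all these $\nu$. Taking products of the $t_\nu$, we find for every $n\ge n_1$ a section $P_n\in H^0(X,L^{\otimes n})$ with
$$\|P_n\|_{L^2}\le\tau(K)^{1/2},\qquad\|P_n\|\ge e^{n(v-2\epsilon)}\ \text{ on }U_1.$$
By \eqref{upper}, for large $n$,
\begin{equation}\label{unit}
\|t\|\le e^{n(v+2\epsilon)}\|t\|_{L^2}\ \text{ on }U_1\quad\text{for all }t\in H^0(X,L^{\otimes n}).
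\end{equation}
Let $W_n$ be the space of sections which vanish to order at least $\kappa n$ at $x_0$. Its codimension is at most $(\kappa n+1)^m$, so we can fix $\kappa>0$ such that $\mu:=\dim W_n\ge d_n/2$ for large $n$. By \eqref{unit} and the Schwarz lemma, there is a smaller ball $U$ around $x_0$, independent of $n$, such that
\begin{equation}\label{small}
\|t\|\le e^{n(v-4\epsilon)}\|t\|_{L^2}\ \text{ on }U\quad\text{for all }t\in W_n.
\end{equation}
It follows that, for large $n$, the projection of $P_n$ to $W_n^\perp$ has pointwise norm at least $\frac12e^{n(v-2\epsilon)}$ on $U$. Normalizing it, we get a unit vector $e_0\perp W_n$ with $\|e_0\|\ge\frac12\tau(K)^{-1/2}e^{n(v-2\epsilon)}$ on $U$. Let $e_1,\dots,e_\mu$ be an orthonormal basis of $W_n$, let $\zeta$ be a primitive $(\mu+1)$-th root of unity, and put
$$S^n_j=(\mu+1)^{-1/2}\sum_{i=0}^\mu\zeta^{ij}e_i,\qquad1\le j\le\mu+1.$$
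These sections are orthonormal. Each is the sum of $(\mu+1)^{-1/2}e_0$ and an element of $W_n$ of norm at most one. By \eqref{small}, $\|S_j^n\|\ge e^{n(v-3\epsilon)}$ on $U$ for large $n$. We complete them to an orthonormal basis and compare with \eqref{unit}.
\end{proof}

The next proposition and Lemma \ref{exist} together complete the proof of Theorem \ref{main}.

\begin{prop}\label{nec}
Suppose that the condition in one of the three parts of Theorem \ref{main} fails. Then there is $\epsilon>0$, depending only on $m$ and on the law of $\xi$, such that the convergence asserted in that part fails for every $1\le k\le m$ and every $\epsilon$-balanced sequence of orthonormal bases.
\end{prop}
\begin{proof}
Consider $\epsilon$-balanced bases, with $U,\beta,J_n$ as in the definition, and write $\eta_j=\log^+|a^{(n)}_{1j}|$. Let $\mathcal D_n$ be the event that there is $j\in J_n$ with $\eta_j>\eta_{j'}+2\epsilon n$ for all $j'\ne j$. For large $n$, the bundle $L^{\otimes n}$ is globally generated and $d_n<e^{\epsilon n}$. So on $\mathcal D_n$ the $j$-th term of $s_n^1$ is larger than the sum of the others at every point of $U$. Then $s_n^1$ has no zero in $U$, and $\Z_{\bs^k_n}$ vanishes on $U$. But $T^k$ does not vanish on $U$, since $T^m$ does not. Hence there is $\epsilon_0>0$ such that for large $n$
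$$\dist(\Z_{\bs_n^k},T^k)\ge\epsilon_0\quad\text{on }\mathcal D_n.$$

(1) Suppose that \eqref{c1} fails. Let $t_i=\inf\{t\ge0:H(t)\le2^{-mi}\}$, so that
$$\prob\{\eta>t_i\}\le2^{-mi}\le\prob\{\eta\ge t_i\}.$$
If we had $t_i=o(2^i)$, then for each $\delta>0$ and large $t\in[\delta2^i,\delta2^{i+1})$ we would get $H(t)\le2^{-mi}\le(2\delta/t)^m$, which is \eqref{c1}. So $t_i$ is not $o(2^i)$, and neither is $t_{i+1}-t_i$. Choose $\epsilon>0$ such that $t_{i+1}-t_i>2\epsilon2^i$ for infinitely many $i$. For such $i$ and $n=2^i$, the events
$$\{\eta_j\ge t_{i+1}\text{ and }\eta_{j'}\le t_i\text{ for all }j'\ne j\},\qquad j\in J_n,$$
are disjoint and contained in $\mathcal D_n$. Thus
$$\prob(\mathcal D_n)\ge\beta d_n(2n)^{-m}(1-n^{-m})^{d_n},$$
which is bounded away from zero. So there is no convergence in probability.

Almost sure convergence implies convergence in probability. In the remaining two parts we may therefore assume \eqref{c1}, so that $(1-H(n))^{d_n}\to1$. We take $\epsilon=\frac12$. For $J\subset J_n$, let $\mathcal A_n(J)\subset\mathcal D_n$ be the event that $\eta_j>2n$ for some $j\in J$ while $\eta_{j'}\le n$ for all other $j'\le d_n$. Then
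\begin{equation}\label{An}
\prob(\mathcal A_n(J))=(1-o(1))\,|J|\,H(2n).
\end{equation}

(2) If \eqref{c2} fails, then $\sum_nn^mH(2n)=\infty$. By \eqref{An} and the second Borel--Cantelli lemma, almost surely infinitely many of the independent events $\mathcal A_n(J_n)$ occur.

(3) Suppose that \eqref{c3} fails. Let $n_i=B^i$, where the integer $B\ge2$ is so large that $d_{n_{i-1}}\le\beta d_{n_i}/2$ for all large $i$. Put $J'_i=\{j\in J_{n_i}:j>d_{n_{i-1}}\}$ and $p_i=|J_i'|H(2n_i)$. The sets $J_i'$ are disjoint and $|J'_i|\ge\beta d_{n_i}/2$. Since $\E\eta^m=\infty$, we have $\sum p_i=\infty$. The events $\mathcal A_i':=\mathcal A_{n_i}(J_i')$ have probability $(1-o(1))p_i$. They are contained in the independent events $\{\max_{j\in J'_i}\eta_j>2n_i\}$, so $\prob(\mathcal A'_i\cap\mathcal A'_{i'})\le p_ip_{i'}$ for $i\ne i'$. By the Kochen--Stone inequality \cite{KS},
$$\prob(\mathcal A_i'\text{ infinitely often})\ge\limsup_{I\to\infty}\frac{\big(\sum_{i\le I}\prob(\mathcal A_i')\big)^2}{\sum_{i,i'\le I}\prob(\mathcal A_i'\cap\mathcal A_{i'}')}=1.$$

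In both (2) and (3), almost surely $\mathcal D_n$ occurs infinitely often, and the currents do not converge to $T^k$.
\end{proof}

\subsection{Generic bases}
We finish by showing that no tail condition is necessary for all individual bases. As in \cite{SZ}, we equip the set of sequences of orthonormal bases with the product of the Haar measures of the groups $U(d_n)$.

\begin{prop}\label{haar}
Let $\xi$ be any non-degenerate random variable, and fix any joint law of the coefficients of different degrees. For almost every sequence of orthonormal bases, $\Z_{\bs_n^k}\to T_{K,q}^k$ almost surely.
\end{prop}
\begin{proof}
Choose the bases at random, independently of the coefficients. A vector in a given subspace of $\C^{d_n}$ of dimension less than $k$ is determined by a fixed set of fewer than $k$ of its coordinates. Hence the $k$ coefficient vectors in degree $n$ are linearly dependent with probability at most $k\Q(r_0)^{d_n-k}$, which is summable.

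Given linearly independent coefficient vectors, the span of $s_n^1,\dots,s_n^k$ is uniformly distributed in the Grassmannian of $H^0(X,L^{\otimes n})$. The same is true for complex Gaussian coefficients in a fixed basis. Properness and the current $\Z_{\bs_n^k}$ depend only on this span. So the conditional probability of $\mathcal E_n^k(\epsilon)$ equals its probability in the Gaussian case, which is summable by Theorem \ref{dev}. The Borel--Cantelli lemma and Fubini's theorem conclude the proof.
\end{proof}

\end{document}
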